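# Optimal layerwise Richardson extrapolation by Pólya-urn folding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Layerwise Richardson extrapolation (LRE) mitigates errors by folding the $l$ layers of a circuit separately and interpolating in $l$ variables. We show that the search for the best layerwise scheme reduces exactly to a problem in one variable. It is enough to place each new fold on a uniformly random layer of the already folded circuit. This procedure attains the smallest possible sampling overhead for every extrapolation order and depth budget, and it contains LRE as the case of smallest budget. For self-adjoint noise, such as Pauli noise, with eigenvalues at least $e^{-\epsilon}$ in each layer, it is also optimal in worst-case error. Under a normalization satisfied by all circuits on $o(l)$ qubits, $\exp[(\pi\sinh\epsilon+o(1))l]$ shots suffice for constant accuracy. Over the normalized class, no adaptive or nonlinear folding protocol has a smaller exponent. LRE needs an overhead of at least $\exp[(5.33\,\epsilon-o(1))l]$ for every order, gap and number of equal chunks. We also determine the minimum depth and prove that, at bounded depth ratio, exponentially many distinct circuits are necessary.

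## I. Introduction

Zero-noise extrapolation estimates an ideal expectation value from circuits whose noise has been deliberately amplified [1, 2]. Unitary folding provides the amplification without a noise model, but it scales the noise of a layer only by odd integers [3, 4]. When all layers are folded together, these steps are too coarse for a circuit that is already quite noisy.

Russo and Mari [5] addressed this with layerwise Richardson extrapolation (LRE). They assign a separate scale factor to each of the $l$ layers and interpolate a polynomial of degree $d$ through $\binom{l+d}{d}$ circuits. Their simulations show a lower bias than single-variable extrapolation. They identify the statistical uncertainty and the number of circuits as the main limitations, and they suggest studying a randomized implementation.

In this work we determine the best performance that layerwise folding allows. Our tool is a random placement of folds, following a Pólya urn, under which the total number of folds behaves exactly like one finely tunable noise parameter. We call the resulting method *urn Richardson extrapolation* (URE).

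Several earlier techniques are closely related.

- Random partial folding [3] also gives fractional scale factors, but it leaves a second-order error (Section II B).
- Random and set identity insertion [4, 6] cancel errors order by order and trade depth against shots.
- Noise-extended probabilistic error cancellation [7] extrapolates each gate separately.
- The adaptive and layered KIK methods [8, 9] and virtual noise scaling [10] adapt the coefficients to the noise spectrum. Reference [10] also mitigates in layers. It is the closest work to Section III, which adopts its setting of self-adjoint noise with a smallest eigenvalue.
- Chebyshev-type nodes for a continuous noise parameter are studied in [11, 12] and go back to the theory of optimal design [13].
- Tunable error cancellation [14] works with a single parameter, using either continuous amplification or errors inserted from a learned noise model.

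Exponential lower bounds on the cost of general error mitigation are known [15, 16]. Here we find the exact exponent for layerwise folding, together with a construction that attains it.

Section II defines URE and proves its optimality at every order. Section III treats finite noise and compares URE with earlier schemes. Section IV discusses limitations, and the Appendix contains the longer proofs. All results are analytical.

## II. Urn Richardson extrapolation (URE)

### A. Noise scaling

Consider a circuit $L_l\cdots L_1$. A *pattern* $\mathbf m\in\mathbb Z_{\ge0}^l$ replaces $L_k$ by $(L_kL_k^\dagger)^{m_k}L_k$, which has scale factor $\lambda_k=1+2m_k$. A pattern with $t=|\mathbf m|=\sum_km_k$ folds multiplies the depth by the mean scale factor
$$\bar\lambda=1+2t/l .$$
We write $\langle O(\boldsymbol\lambda)\rangle$ for the expectation value of an observable with $\|O\|\le1$.

*Urn folding* starts from the original circuit and repeats the following step $t$ times: choose a layer of the current circuit uniformly at random, counting inserted copies, and fold it. Thus $m_k$ increases with probability $\lambda_k/\sum_j\lambda_j$. With $(z)_n=z(z+1)\cdots(z+n-1)$, multiplying these probabilities gives
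$$P_t(\mathbf m)=\frac{t!}{(l/2)_t}\prod_{k=1}^l\frac{(1/2)_{m_k}}{m_k!},\qquad|\mathbf m|=t. \tag{1}$$
Let $\mathbb E_t$ denote the average over $P_t$.

We need two identities. The first is a standard moment formula for Pólya's urn. The second is a form of Feynman's parametrization, familiar from the theory of Dirichlet averages [17]. The identities are classical, and what is new is their use in extrapolation.

**Lemma 1.** *For every multi-index $\mathbf j$,*
$$\mathbb E_t\prod_k(\lambda_k/2)_{j_k}=\frac{(l\bar\lambda/2)_{|\mathbf j|}}{(l/2)_{|\mathbf j|}}\prod_k(1/2)_{j_k}. \tag{2}$$
*Let $w_1,\dots,w_l$ be the squared coordinates of a uniformly random unit vector in $\mathbb R^l$. For all $x_1,\dots,x_l>0$,*
$$\mathbb E_t\prod_kx_k^{\lambda_k}=\mathbb E_w\,\bar x^{\,l+2t},\qquad\bar x=\Big(\sum_kw_kx_k^{-2}\Big)^{-1/2}. \tag{3}$$

*Proof.* Use $(1/2)_m(1/2+m)_j=(1/2)_j(1/2+j)_m$ and the Vandermonde identity
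$$\sum_{|\mathbf m|=t}\prod_k\frac{(\alpha_k)_{m_k}}{m_k!}=\frac{(\sum_k\alpha_k)_t}{t!}.$$
The left side of (2) becomes $\prod_k(1/2)_{j_k}$ times $(l/2+|\mathbf j|)_t/(l/2)_t$. This ratio equals $(l/2+t)_{|\mathbf j|}/(l/2)_{|\mathbf j|}$, which proves (2).

For (3), evaluate $\int_{\mathbb R^l}\|\mathbf g\|^{2t}\exp(-\sum_kg_k^2/x_k^2)\,d\mathbf g$ in two ways. The multinomial theorem gives
$$t!\sum_{|\mathbf m|=t}\prod_k\frac{\Gamma(m_k+1/2)}{m_k!}\,x_k^{1+2m_k},$$
which is a constant times the left side of (3). Polar coordinates give a constant times the right side. Both sides of (3) equal 1 at $\mathbf x=\mathbf 1$, so the constants agree. ∎

### B. Extrapolation

A *rule* is any finitely supported family of real coefficients $\eta_{\mathbf m}$. Its estimate is $\sum_{\mathbf m}\eta_{\mathbf m}\langle O(\boldsymbol\lambda)\rangle$. We use the following terms.

- The rule has *order* $d$ if $\sum_{\mathbf m}\eta_{\mathbf m}f(\boldsymbol\lambda)=f(\mathbf 0)$ for every polynomial $f$ in $l$ variables of total degree at most $d$. This is the property that defines the coefficients in [5].
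- Its *budget* $B$ is the largest $|\mathbf m|$ it uses, and its *depth ratio* is $1+2B/l$.
- It is an *urn rule* if $\eta_{\mathbf m}=c_{|\mathbf m|}P_{|\mathbf m|}(\mathbf m)$ for some real numbers $c_t$.

**Theorem 1.** *An urn rule has order $d$ if and only if*
$$\sum_tc_t\,f(1+2t/l)=f(0) \tag{4}$$
*for every single-variable polynomial $f$ of degree at most $d$. In particular, any fold counts $t_0<\dots<t_d$ give a rule of order $d$ with*
$$c_{t_i}=\prod_{j\ne i}\frac{l/2+t_j}{t_j-t_i}. \tag{5}$$
*The choice $t_i=i$ is LRE with its default gap $\Delta=2$.*

*Proof.* The products $\prod_k(\lambda_k/2)_{j_k}$ with $|\mathbf j|\le d$ form a basis of the polynomials of degree at most $d$. By (2), the urn average of each is a polynomial of degree $|\mathbf j|$ in $\bar\lambda$. For $\mathbf j\neq\mathbf 0$, both the product and this polynomial vanish at the origin. Hence (4) is sufficient. It is necessary because $\bar\lambda$ is a linear function of $\boldsymbol\lambda$.

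Equation (5) is Lagrange's formula. For $t_i=i$ the rule is supported on $\{|\mathbf m|\le d\}$. Interpolation on this set is unique, so the rule coincides with LRE. ∎

Other natural placements do not have this property. If $t\le l$ distinct layers are folded at random, the average of $\lambda_k^2$ is $4\bar\lambda-3$, which extrapolates to $-3$ instead of $0$. In fact, the uniqueness just used shows that (1) is the only family of distributions for which Theorem 1 holds at all orders.

Put $\gamma=\sum_{\mathbf m}|\eta_{\mathbf m}|$. For an urn rule this equals $\sum_t|c_t|$. The protocol is:

1. Choose the coefficients $c_t$, for example by (5).
2. For each shot, draw $t$ with probability $|c_t|/\gamma$.
3. Apply $t$ steps of urn folding, run the circuit and measure $O$.
4. Multiply the outcome by $\gamma\,\mathrm{sgn}(c_t)$ and average over shots.

No multivariate determinants are needed.

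### C. Sampling overhead of URE

Each sample is bounded by $\gamma$, so the sampling overhead is $\gamma^2$, as in [5]. Let $T_d$ be the Chebyshev polynomial of degree $d$.

**Theorem 2.** *Let $B\ge d\ge1$. Among all rules of order $d$ and budget at most $B$, the minimum of $\gamma$ is attained by an urn rule of the form (5). It satisfies*
$$T_d(1+l/B)\le\gamma_{\min}\le\frac{T_d(1+l/B)}{1-d^2/B}, \tag{6}$$
*where the upper bound requires $B>d^2$.*

*Proof.* Given a rule of order $d$, set
$$c_t=\sum_{|\mathbf m|=t}\eta_{\mathbf m}. \tag{7}$$
These numbers satisfy (4), and $\sum_t|c_t|\le\gamma$. By Theorem 1, $\gamma_{\min}$ is therefore the minimum of $\sum_{t\le B}|c_t|$ subject to the $d+1$ linear constraints (4). This linear program has an optimal solution with at most $d+1$ nonzero entries, which must be (5).

By duality, $\gamma_{\min}$ is the largest value at $-l/2$ of a polynomial of degree at most $d$ that is bounded by 1 on $\{0,\dots,B\}$. The polynomial $T_d(1-2t/B)$ gives the lower bound.

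Suppose a feasible polynomial has maximum modulus $M$ on $[0,B]$. Markov's inequality bounds its derivative by $2d^2M/B$, so $M\le1+d^2M/B$. Chebyshev's extremal inequality bounds its value at $-l/2$ by $M\,T_d(1+l/B)$. ∎

For comparison, LRE with $q$ equal chunks and gap $\Delta$ has (Appendix F)
$$\gamma_{\rm LRE}=\sum_{n=0}^d2^n\frac{(s)_n}{n!},\qquad s=q/\Delta, \tag{8}$$
at depth ratio $1+d/s$. The default choice $q=l$, $\Delta=2$ gives $\gamma_{\rm LRE}\sim l^d/d!$.

Chunking or a wider gap removes the growth with $l$, but does not reach the optimum. At depth ratio 3, the best value of (8) is $(3\sqrt3)^{d+o(d)}$. At the same depth, (6) gives $(2+\sqrt3)^{d+o(d)}$ once $l\ge2d^2$. The overhead thus falls from about $27^d$ to about $13.9^d$.

## III. Performance at finite noise

The order of a rule describes only its behavior at weak noise. To go further, we assume that folding amplifies the noise exactly:
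$$\langle O(\boldsymbol\lambda)\rangle=\mathrm{Tr}\big[O\,\mathcal N_l^{\lambda_l}\mathcal U_l\cdots\mathcal N_1^{\lambda_1}\mathcal U_1(\rho)\big]. \tag{9}$$
Here $\mathcal U_k$ is the ideal layer and $\mathcal N_k$ is an unknown channel. Equation (9) holds if the noisy layer is $\mathcal N_k\mathcal U_k$ and its noisy inverse is $\mathcal U_k^{-1}\mathcal N_k$. Pulse inversion is designed to approximate this situation, while naive gate repetition can violate it [8, 9]. We do not assume that the noise commutes with the gates.

A first guarantee holds for arbitrary channels and any number of qubits (Appendix A).

**Proposition 1.** *Suppose $\|\mathcal N_k-\mathrm{id}\|_\diamond\le p<1-2^{-1/2}$. Put $\Lambda=-\frac l2\log[2-(1-p)^{-2}]$, which equals $lp\,(1+O(p))$, and put $\bar\lambda_i=1+2t_i/l$. The bias of the rule (5) is at most*
$$e^{\Lambda\bar\lambda_d}\,\frac{\Lambda^{d+1}}{(d+1)!}\prod_{i=0}^d\bar\lambda_i .$$

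### A. Reduction to a single variable

From now on, each $\mathcal N_k$ is self-adjoint for the Hilbert–Schmidt inner product, with spectrum in $[a,1]$, where $a=e^{-\epsilon}$. Every Pauli channel with error probability at most $(1-a)/2$ qualifies. Different layers may have different noise.

Spectral decomposition gives
$$\langle O(\boldsymbol\lambda)\rangle=\sum_{\mathbf x}A(\mathbf x)\prod_kx_k^{\lambda_k},$$
where $\mathbf x$ runs over tuples of eigenvalues. The ideal value is $\sum_{\mathbf x}A(\mathbf x)$. We define the response and the *worst-case error* of a rule by
$$F_\eta(\mathbf x)=\sum_{\mathbf m}\eta_{\mathbf m}\prod_kx_k^{\lambda_k},\qquad b(\eta)=\max_{\mathbf x\in[a,1]^l}|F_\eta(\mathbf x)-1|. \tag{10}$$
A bias of $b(\eta)$ already occurs for a single dephasing qubit with $\rho=|+\rangle\langle+|$ and $O=X$.

To bound the bias on other circuits, define the *weight* of an instance as
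$$C=\sup\Big|\sum_{\mathbf x}A(\mathbf x)\prod_k\phi_k(x_k)\Big|,$$
where the supremum is over complex functions with $|\phi_k|\le1$. Each $\phi_k(\mathcal N_k)\mathcal U_k$ is a Hilbert–Schmidt contraction, so $C\le\|O\|_2\|\rho\|_2$. Thus $C\le2^{n/2}$ on $n$ qubits, and $C\le1$ for rank-one projectors such as the observables of [5].

**Theorem 3.** *Let $\eta$ be any rule, and let $\eta^\circ$ be the urn rule with coefficients (7). Then $\eta^\circ$ has no larger overhead, no larger budget and no smaller order than $\eta$. Moreover,*
$$b(\eta^\circ)=\max_{a\le x\le1}\Big|\sum_tc_tx^{l+2t}-1\Big|\le b(\eta). \tag{11}$$
*On every instance of weight $C$, the bias of $\eta^\circ$ is at most $3Ca^{-2}(l+2B)^2\,b(\eta^\circ)$.*

*Proof.* The first claims follow from (7) and Theorem 1. Put $f(x)=\sum_tc_tx^{l+2t}$. Both responses equal $f(x)$ at the point $(x,\dots,x)$, so both errors are at least $\max_{[a,1]}|f-1|$.

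By (3), $F_{\eta^\circ}(\mathbf x)=\mathbb E_wf(\bar x)$. Here it is essential that the law of $\bar x$ does not depend on $t$. Since $\bar x\in[a,1]$, we obtain (11). The bias bound is proved in Appendix A. ∎

The reduction is exact for every $l$, $B$ and $\epsilon$. A convex optimization over $\binom{l+B}{B}$ coefficients becomes one over $B+1$ coefficients. In particular, unequal noise across layers makes the error (10) no harder to control than identical noise.

### B. Number of shots

We now compare URE with arbitrary *folding protocols*. Such a protocol chooses a pattern for each shot, possibly at random and depending on earlier outcomes. It observes the outcome of measuring $O$ and processes the data in any way. It knows $l$ and $\epsilon$ but receives no other description of the instance. Exponential fits and adaptive choices of scale factors are included.

Let $S_l$ be the least number of shots with which a folding protocol estimates the ideal value within $\delta_l$, with probability at least $2/3$, on all instances of weight at most $C_l$.

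**Theorem 4.** *Fix $\epsilon>0$ and $\beta\ge0$. Suppose that $\delta_l\le1/8$, that $\delta_l=e^{-\beta l+o(l)}$, and that $1\le C_l\le e^{o(l)}$. Then*
$$\lim_{l\to\infty}\frac{\log S_l}{l}=\Psi(\beta):=\pi\inf_{\vartheta}\frac{\beta+\operatorname{artanh}(\sinh\epsilon\,\tan\vartheta)}{\vartheta}, \tag{12}$$
*where $0<\vartheta<\arctan(1/\sinh\epsilon)$. Every exponent above $\Psi(\beta)$ is achieved by urn rules of bounded depth ratio. The lower bound holds already for Pauli noise.*

Appendices B–D give the proof. We have $\operatorname{artanh}(\sinh\epsilon\tan\vartheta)\ge\vartheta\sinh\epsilon$, and the ratio of the two sides tends to 1 as $\vartheta\to0$. Constant or inverse-polynomial accuracy therefore costs
$$S_l=\exp\big[(\pi\sinh\epsilon+o(1))\,l\big]. \tag{13}$$
The upper bound applies to every circuit on $o(l)$ qubits.

### C. Depth and number of circuits

**Theorem 5.** *Fix $\epsilon>0$ and $D\ge1$.*

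*(a) If $D>e^\epsilon$, there are urn rules of depth ratio at most $D$ with $b=e^{-\Omega(l)}$. If $D<e^\epsilon$, every rule of depth ratio at most $D$ has $b>1/2$ for large $l$.*

*(b) If a rule has depth ratio at most $D$, has $b\le1/2$ and uses $N$ distinct circuits, then*
$$\log N\ge\frac{\lfloor l/2\rfloor\log\frac2{1+a}-\log3}{5D\log\frac4{1-a}}. \tag{14}$$

The proof is in Appendix E. There are at most $2^{l+B}$ patterns within budget $B$, so for fixed $D>e^\epsilon$ the least number of circuits is $e^{\Theta(l)}$. The large circuit count noted in [5] is therefore unavoidable for rules of bounded depth ratio, even with unlimited shots. The protocol of Section II B samples these circuits without listing them.

### D. Comparison with earlier schemes

A *product rule* splits the circuit into equal chunks and applies the same single-variable rule, with odd scale factors and arbitrary coefficients, independently to each. This covers extrapolation of the whole circuit and the gatewise or chunkwise use of coefficients such as those in [7, 8, 10].

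**Proposition 2.** *Fix $\epsilon$, let $l\to\infty$, and require $b\le1/2$.*

*(a) For any order, gap $\Delta\ge2$ and number of equal chunks, LRE has depth ratio at least $e^{2\epsilon}-o(1)$ and*
$$l^{-1}\log\gamma^2\ge(2+4\sqrt{\log2})\,\epsilon-o(1).$$
*For the default choice $q=l$, $\Delta=2$,*
$$l^{-1}\log\gamma^2\ge2\epsilon+(e^{2\epsilon}-1)\log\frac{2}{1-e^{-2\epsilon}}-o(1).$$

*(b) For product rules, $l^{-1}\log\gamma^2\to\infty$.*

The proof is in Appendix F. The table summarizes the comparison.

| Scheme | Overhead exponent per layer | Value at $\epsilon=0.01$ |
|---|---|---|
| Product rules | unbounded | unbounded |
| Default LRE | at least about $2\epsilon\log(e/\epsilon)$ for small $\epsilon$ | $\ge0.113$ |
| LRE with the best gap and chunks | at least $5.33\,\epsilon$ | $\ge0.053$ |
| URE (optimal) | $\pi\sinh\epsilon$ | $0.0314$ |

The bound $5.33\,\epsilon$ exceeds $\pi\sinh\epsilon$ for all $\epsilon\le1.8$. In addition, the minimum depth ratio $e^\epsilon$ is the square root of the ratio that LRE requires.

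## IV. Discussion

Urn folding turns layerwise extrapolation into a single-variable problem with no loss in order, overhead or depth. For self-adjoint noise there is also no loss in worst-case error. This gives the exact minimum overhead at every order, the exact shot exponent at every noise strength and accuracy, and the exact depth threshold.

The scope of the results differs. Theorems 1 and 2 are algebraic and need no noise model. Section III assumes exact amplification, and its optimality statements require self-adjoint noise. Theorem 4 is a worst-case asymptotic statement about instances of subexponential weight. It does not restrict methods that learn the noise, measure other observables or use a description of the circuit. The shot optimum and the depth optimum are approached by different rules.

Open problems include the joint tradeoff between shots and depth, the sharp constant in (14), and an exact reduction for noise that is not self-adjoint. The behavior of URE on hardware remains to be tested.

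## Appendix

### A. Bias bounds

*Proof of Proposition 1.* Put $V_k=\mathrm{id}-\mathcal N_k^{-2}$. The Neumann series gives $\|V_k\|_\diamond\le r:=(1-p)^{-2}-1<1$. We have
$$\mathcal N_k^{\lambda}=\sum_{j\ge0}\frac{(\lambda/2)_j}{j!}V_k^j ,$$
because this is an identity of absolutely convergent power series in $\mathrm{id}-\mathcal N_k$. Substitution in (9) gives
$$\langle O(\boldsymbol\lambda)\rangle=\sum_{\mathbf j}e_{\mathbf j}\prod_k\frac{(\lambda_k/2)_{j_k}}{j_k!},\qquad|e_{\mathbf j}|\le r^{|\mathbf j|},$$
where $e_{\mathbf 0}$ is the ideal value. By (1) and (2), the urn average is
$$g(\bar\lambda)=\sum_{n\ge0}\frac{(l\bar\lambda/2)_n}{n!}\sum_{|\mathbf j|=n}P_n(\mathbf j)\,e_{\mathbf j}.$$

The inner sum has modulus at most $r^n$, and $(z)_n$ has nonnegative coefficients. The Taylor coefficients of $g$ are therefore dominated by those of $(1-r)^{-l\bar\lambda/2}=e^{\Lambda\bar\lambda}$. Hence $|g^{(d+1)}|\le\Lambda^{d+1}e^{\Lambda\bar\lambda_d}$ on $[0,\bar\lambda_d]$. Since $g(0)=e_{\mathbf 0}$, the Lagrange remainder formula completes the proof. ∎

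*Proof of the bias bound in Theorem 3.* Let $\phi(u)=f(u^{-1/2})-1$ on $[1,a^{-2}]$. By (3), the bias is the modulus of
$$\mathbb E_w\sum_{\mathbf x}A(\mathbf x)\,\phi\Big(\sum_kw_kx_k^{-2}\Big).$$
Expand $\phi$ in its cosine series on $[1,a^{-2}]$, with coefficients $\hat\phi_n$. For real $\xi$, the function $\exp(i\xi\sum_kw_kx_k^{-2})$ is a product of unimodular functions of the separate variables. The bias is thus at most $C\sum_n|\hat\phi_n|$.

Parseval's identity for $\phi'$ and the Cauchy–Schwarz inequality give
$$\sum_n|\hat\phi_n|\le\|\phi\|_\infty+(a^{-2}-1)\|\phi'\|_\infty.$$
Here $\|\phi\|_\infty=b(\eta^\circ)$. Markov's inequality for $f-1$ on $[a,1]$ gives $\|\phi'\|_\infty\le(l+2B)^2b(\eta^\circ)/(1-a)$, and the bound follows. ∎

### B. A conformal estimate

Set $y=x^2$, $\sigma=\sinh\epsilon=(1-a^2)/(2a)$ and $\psi(\vartheta)=\operatorname{artanh}(\sigma\tan\vartheta)$. On the unit disc slit along $[a^2,1)$, define
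$$\zeta=\sqrt{\frac{a^2-y}{1-a^2y}},\qquad\vartheta=2\arctan\zeta,\qquad R=\frac{a+\zeta}{1+a\zeta}.$$
The variable $\zeta$ ranges over the right half of the unit disc, and $\vartheta$ ranges over the strip $0<\operatorname{Re}\vartheta<\pi/2$. The two sides of the slit correspond to $\operatorname{Re}\vartheta=0$, and the unit circle to $\operatorname{Re}\vartheta=\pi/2$. The interval $0<y<a^2$ corresponds to the range of $\vartheta$ in (12).

The function $R$ is bounded and bounded away from zero. It satisfies $|R|=1$ on the circle and $|R|^2=y$ on the slit. From $y=(a^2-\zeta^2)/(1-a^2\zeta^2)$ we get
$$\frac y{R^2}=\frac{(a-\zeta)(1+a\zeta)}{(a+\zeta)(1-a\zeta)}=\frac{1-\sigma\tan\vartheta}{1+\sigma\tan\vartheta}=e^{-2\psi}. \tag{15}$$
In particular, $\operatorname{Re}\psi\ge0$.

**Lemma 2.** *Let $H(y)=\sum_tc_ty^{l/2+t}$ be a finite sum with $\sum_t|c_t|\le\gamma$, and suppose $|H|\le M$ on $[a^2,1]$. Then, in the disc,*
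$$|H(y)|\le\gamma^{\omega}M^{1-\omega}e^{-l\operatorname{Re}\psi(\vartheta)},\qquad\omega=\tfrac2\pi\operatorname{Re}\vartheta. \tag{16}$$

*Proof.* The function $R^l\sum_tc_ty^t$ is bounded and analytic in the strip. Its modulus is at most $M$ on the left edge and at most $\gamma$ on the right edge. Apply the three-lines theorem and then (15). ∎

We also need $\Psi$ to be continuous in $\sigma$. For $\sigma'<\sigma$, the substitution $\sigma\tan\vartheta=\sigma'\tan\vartheta'$ gives $(\sigma'/\sigma)\vartheta'\le\vartheta\le\vartheta'$, by concavity of $\arctan$. Therefore
$$(\sigma'/\sigma)\Psi_\sigma(\beta)\le\Psi_{\sigma'}(\beta)\le\Psi_\sigma(\beta). \tag{17}$$

### C. Upper bound in Theorem 4

We build the response as a normalized integral, a form that the Taylor response of [10] also has. Our integrand contains a Blaschke product.

**Lemma 3.** *Let $\kappa>\sigma$ and $\beta_1<\sup_\vartheta[\kappa\vartheta-\psi(\vartheta)]$, with $\vartheta$ as in (12). There are analytic functions $Q_l$ on the disc, with real Taylor coefficients and $|Q_l|\le1$, such that for every fixed $r\in(a^2,1)$ and all large $l$,*
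$$Z:=\int_0^{a^2}y^{l/2-1}Q_l(y)\,dy\ge e^{l(\beta_1-\pi\kappa/2)},\qquad\max_{[a^2,r]}y^{l/2}|Q_l(y)|\le e^{-\pi\kappa l/2+o(l)}.$$

*Proof.* Parametrize the slit by $\vartheta=iv$ with $v\ge0$, and define
$$y(v)=\frac{a^2+\tanh^2(v/2)}{1+a^2\tanh^2(v/2)},\qquad\nu(v)=\frac{\kappa v-\arctan(\sigma\tanh v)}{\pi}.$$
The function $\nu$ is increasing because $\kappa>\sigma$. Let $\mu$ be the image of $d\nu$ under $v\mapsto y(v)$. Define $v_j$ by $l\nu(v_j)=j-\frac12$, put $y_j=y(v_j)$, and set
$$Q_l(y)=\prod_{j\ge1}\frac{y_j-y}{1-y_jy}.$$
The product converges, since $1-y(v)=O(e^{-v})$ and $\nu'\le\kappa/\pi$. It is positive on $[0,a^2]$.

*The potential of $\mu$.* Let $G(y,u)=\log|(1-uy)/(u-y)|$ be the Green function of the disc with real pole $u$. We claim that
$$\int G(y,u)\,d\mu(u)=W(y):=\frac{\pi\kappa}2-\kappa\operatorname{Re}\vartheta+\log|R|. \tag{18}$$
The function $W$ is bounded and continuous in the disc and harmonic off the slit. It tends to zero at every point of the circle except $y=1$.

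By (15), $\arg R=\arctan(\sigma\tanh v)$ at $\vartheta=iv$. The Cauchy–Riemann equations then give $\partial W/\partial\operatorname{Re}\vartheta=-\pi\nu'(|v|)$ on each side of the slit. Hence $-\nabla^2W=2\pi\mu$. There is no atom at the endpoint $a^2$, because $W$ is bounded. In the Riesz decomposition of $W$ [18], the harmonic part is bounded and has zero boundary values except possibly at one point. It therefore vanishes, which proves (18).

*Discretization.* Fix a real $y\in(0,1)$ and put $G_M=\min(G,M)$. The function $v\mapsto G_M(y,y(v))$ is unimodal and tends to zero, so its total variation is at most $2M$. The counting function of the $v_j$ differs from $l\nu$ by at most $1/2$. Integration by parts gives
$$\Big|\sum_jG_M(y,y_j)-l\int G_M(y,u)\,d\mu(u)\Big|\le M. \tag{19}$$

By Dini's theorem, $\int G_M\,d\mu$ increases to $W$ uniformly on $[a^2,r]$ as $M\to\infty$. Since $-\log|Q_l|\ge\sum_jG_M(\cdot,y_j)$, we get $|Q_l|\le e^{-lW+o(l)}$ on this interval. There $W=\pi\kappa/2+\frac12\log y$, which proves the second bound.

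On a compact subinterval of $(0,a^2)$, the function $G$ is bounded. Equations (15), (18) and (19) then give
$$y^{l/2}Q_l(y)=\exp\big(l[\kappa\vartheta-\psi(\vartheta)-\pi\kappa/2]+O(1)\big).$$
Integrating over a compact interval on which $\kappa\vartheta-\psi>\beta_1$ proves the first bound. ∎

Now let $\pi\kappa>\Psi(\beta)$. By (17), this inequality persists when $a$ is replaced by a slightly smaller $\tilde a$. For $\tilde a$ we then have $\kappa>\tilde\sigma$ and $\sup[\kappa\vartheta-\tilde\psi(\vartheta)]>\beta$. Apply Lemma 3 to $\tilde a$, with some $\beta_1>\beta$ and with $r=(\tilde a/a)^2$. Define
$$H(y)=\frac1Z\int_0^{ry}u^{l/2-1}Q_l(u)\,du=\sum_tc_ty^{l/2+t},\qquad c_t=\frac{Q_{l,t}\,r^{l/2+t}}{(l/2+t)Z},$$
where $Q_{l,t}$ are the Taylor coefficients of $Q_l$.

We have $H(a^2)=1$, and Lemma 3 gives $|H-1|\le e^{-\beta_1l+o(l)}$ on $[a^2,1]$. Since $|Q_{l,t}|\le1$, we also have $|c_t|\le r^t/Z$ for $l\ge2$. Discarding the terms with $t>\pi\kappa l/(2\log(1/r))$ therefore changes $H$ by $O(e^{-\beta_1l})$.

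The resulting urn rule has bounded depth ratio and $\gamma=O(e^{l(\pi\kappa/2-\beta_1)})$. By Theorem 3, its bias is at most $e^{-\beta_1l+o(l)}$, which is below $\delta_l/2$ for large $l$. By Chebyshev's inequality, $\lceil12\gamma^2/\delta_l^2\rceil$ shots suffice. This number is at most $e^{\pi\kappa l}$ for large $l$. ∎

### D. Lower bound in Theorem 4

We have $\Psi(\beta)>2\beta$, since $\Psi(0)>0$ and the range of $\vartheta$ is bounded away from $\pi/2$. Fix $\kappa$ with $2\beta<\pi\kappa<\Psi(\beta)$. Write $\delta=\delta_l$ and $\gamma=\delta e^{\pi\kappa l/2}$.

**Lemma 4.** *For large $l$, no finite sum $H(y)=\sum_tc_ty^{l/2+t}$ with real coefficients and $\sum_t|c_t|\le\gamma$ satisfies $|H-1|\le2\delta$ on $[a^2,1]$.*

*Proof.* Suppose that such an $H$ exists. Then $3/4\le H\le5/4$ on $[a^2,1]$.

*Case $\beta=0$.* Choose $\kappa<\kappa'<\sigma$. The function $\operatorname{Re}\psi$ vanishes on the imaginary axis, and $\psi'(0)=\sigma$. Hence $\operatorname{Re}\psi\ge\kappa'\operatorname{Re}\vartheta$ in the right half of some fixed disc about $\vartheta=0$. In that half-disc, (16) gives
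$$|H|\le\tfrac54\,e^{-l(\kappa'-\kappa)\operatorname{Re}\vartheta}. \tag{20}$$

Near $\vartheta=0$, the function $H$ is even and analytic in $\vartheta$. It is therefore bounded by $5/4$ on the whole disc. By Cauchy's estimate, $H\ge1/2$ at some real $\vartheta_1>0$ that does not depend on $l$. This contradicts (20) for large $l$.

*Case $\beta>0$.* By (17), we can fix $r<1$ so close to 1 that $\kappa':=\Psi_{\sigma'}(\beta)/\pi$ exceeds $\kappa$, where $\sigma'$ corresponds to $a'=a/\sqrt r<1$. Put $K(y)=H(y)-H(ry)$. Its coefficients have absolute sum at most $\gamma$, and $|K|\le4\delta$ on $[a'^2,1]$.

By the definition of $\kappa'$, we have $\kappa'\vartheta\le\beta+\psi_{\sigma'}(\vartheta)$. Lemma 2 for $a'$ thus gives, for $0<y\le a^2$,
$$|K(y)|\le4\delta\,e^{l[\kappa\vartheta-\psi_{\sigma'}(\vartheta)]}\le4\delta\,e^{l\beta\kappa/\kappa'}\to0 .$$
Fix $J$ with $J\log(1/r)>\pi\kappa$. Then $|H(r^Ja^2)|\le\gamma r^{Jl/2}\to0$. It follows that
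$$H(a^2)=H(r^Ja^2)+\sum_{j=0}^{J-1}K(r^ja^2)\to0,$$
which is a contradiction. ∎

We pass to arbitrary protocols by duality and a two-point argument, following the general method of [19].

*A hard signed measure.* The polynomials $\sum_tc_tx^{l+2t}$ with $\sum_t|c_t|\le\gamma$ form a symmetric convex set of continuous functions on $[a,1]$. By Lemma 4, its uniform distance from the constant 1 is at least $2\delta$. The Hahn–Banach theorem gives a signed measure $\chi$ of total variation 1 with
$$\int d\chi\ge2\delta+\gamma\sup_t\Big|\int x^{l+2t}\,d\chi\Big|.$$
Scale $\chi$ down so that its total mass is $2\delta$. All these moments then have modulus at most $2\delta/\gamma$.

We can approximate all the moments at once by a finitely supported measure of the same total mass and no larger total variation. To do so, keep any atom at 1 and collapse an interval $(1-h,1)$ of arbitrarily small $|\chi|$-measure to a point. On $[a,1-h]$ the powers of $x$ are equicontinuous, so a fine partition suffices. After adding two cancelling atoms if necessary, we obtain points $x_j\in[a,1]$ and nonzero real weights $\chi_j$ with
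$$\sum_j|\chi_j|=1,\qquad\sum_j\chi_j=2\delta,\qquad\Big|\sum_j\chi_jx_j^{l+2t}\Big|\le3e^{-\pi\kappa l/2}\quad\text{for all }t. \tag{21}$$

*Two instances.* Take a classical register that holds $j$ with probability $|\chi_j|$, and one further qubit for each $j$. In the first instance all these qubits start in $|+\rangle$, and in the second they all start in $|-\rangle$. The ideal layers are identities, and
$$O=\sum_j\mathrm{sgn}(\chi_j)\,|j\rangle\langle j|\otimes X_j.$$

In each layer a fault occurs with probability $(1-a)/2$. Given a fault, each $Z_j$ is applied independently with probability $(1-x_j)/(1-a)$. This Pauli channel has spectrum in $[a,1]$ and multiplies $X_j$ by $x_j$. Both instances have weight at most 1, and their ideal values are $\pm2\delta$.

*Indistinguishability.* For any pattern, the outcome is a sign with mean $\pm z$, where $|z|\le3e^{-\pi\kappa l/2}$ by (21). For large $l$, the relative entropy of one shot is $z\log\frac{1+z}{1-z}\le3z^2$. By the chain rule, $S$ adaptive shots have relative entropy at most $27Se^{-\pi\kappa l}$.

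A successful protocol distinguishes the two instances with probability at least $2/3$. By Pinsker's inequality, this requires relative entropy at least $2/9$. Hence $S_l\ge\frac2{243}e^{\pi\kappa l}$. Letting $\pi\kappa$ increase to $\Psi(\beta)$ completes the proof. ∎

### E. Proof of Theorem 5

*Depth, lower bound.* This is a version of Lorentz's theorem on incomplete polynomials [20]. We may assume $1<D<1/a$, and we put $\theta=1/D$. Suppose $b\le1/2$. The diagonal response $H(y)=\sum_tc_ty^{l/2+t}$ is bounded by $3/2$ on $[\theta^2,1]$ and is $O(|y|^{Dl/2})$ at infinity.

The function $\xi=\sqrt{(\theta^2-y)/(1-y)}$ maps the complement of $[\theta^2,1]$ in the Riemann sphere onto the right half-plane. It sends $0$ to $\theta$ and $\infty$ to $1$. Therefore
$$\log|H|+\frac l2\log\Big|\frac{\theta+\xi}{\theta-\xi}\Big|-\frac{Dl}2\log\Big|\frac{1+\xi}{1-\xi}\Big|$$
is subharmonic and bounded above. By the maximum principle it is at most $\log(3/2)$.

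At $y=a^2$ we have $0<\xi<\theta$, so
$$|H(a^2)|\le\tfrac32\exp\big(-l[\operatorname{artanh}(D\xi)-D\operatorname{artanh}\xi]\big).$$
The bracket is a positive constant, by strict convexity. This contradicts $H(a^2)\ge1/2$ for large $l$.

*Depth, upper bound.* We use the following theorem [21]. For $0<\theta<1$, every continuous function on $[0,1]$ that vanishes on $[0,\theta^2]$ is a uniform limit of polynomials of the form $\sum_{\theta n\le k\le n}p_ky^k$.

Take $\theta=1/D<a$. The theorem gives one such real polynomial $P$ with $|P|\le1/2$ on $[a^2,1]$ and $P\ge2$ on a subinterval of $(\theta^2,a^2)$. Put $k_0=\lceil\theta n\rceil$, and write $l=4jk_0+s$ with $1\le s\le4k_0$. Define
$$f(x)=\int_0^xu^{s-1}P(u^2)^{2j}\,du\Big/\int_0^au^{s-1}P(u^2)^{2j}\,du.$$
Every power of $x$ in $f$ has the form $l+2t$ with $t\ge0$, and is at most $s+4jn\le Dl$. The denominator is at least a constant times $4^j$, so $|f-1|=O(16^{-j})$ on $[a,1]$. Theorem 3 turns $f$ into the required urn rule.

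*Number of circuits.* We use a tree of adaptive restrictions, in the spirit of sparsity lower bounds for Boolean functions [22]. Start from $F_\eta$, which has $N$ terms and is bounded by $3/2$ on $[a,1]^l$. Along every branch we eliminate $n=\lfloor l/2\rfloor$ variables, keeping the terms of different circuits separate.

At each step at least $l/2$ variables remain. Every surviving term has total degree at most $Dl$, so at least half of its remaining exponents are at most $4D$. There are at most $5D/2$ odd values in that range. Hence, for some remaining variable $x_k$ and some exponent $e\ge1$, a fraction at least $1/(5D)$ of the surviving terms have $\lambda_k=e$. Split the current polynomial $F$ as
$$F|_{x_k=a}=a^eF|_{x_k=1}+\big(F|_{x_k=a}-a^eF|_{x_k=1}\big).$$
The first branch multiplies the uniform norm by at most $a$. The second multiplies it by at most 2 and deletes every term with $\lambda_k=e$.

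A path that takes the second branch more than $5D\log N$ times has no terms left. The values of the leaves at $(a,\dots,a)$ sum to $F_\eta(a,\dots,a)\ge1/2$. With $z=(1-a)/4$, we obtain
$$\frac12\le\frac32\sum_{j\le5D\log N}\binom nj2^ja^{n-j}\le\frac32\,z^{-5D\log N}(a+2z)^n.$$
Since $a+2z=(1+a)/2$, this is (14). ∎

### F. Proof of Proposition 2

*(a)* Let $X_k$ be the product of the variables in chunk $k$. Newton's interpolation formula gives the response of LRE as
$$F=\prod_{k=1}^qX_k\sum_{|\mathbf j|\le d}\prod_{k=1}^q\frac{(1/\Delta)_{j_k}}{j_k!}(1-X_k^\Delta)^{j_k}.$$
Every contribution to the coefficient of $\prod_kX_k^{1+\Delta m_k}$ has sign $(-1)^{|\mathbf m|}$. The Vandermonde identity then yields (8).

Put $v=1-e^{-\epsilon l/s}$. Since $s\le l/2$, we have $v\ge1-e^{-2\epsilon}$. Let $Y$ be negative binomial, with $\Pr(Y=n)=(1-v)^s(s)_nv^n/n!$. Evaluating $F$ with every layer variable equal to $a$, and rewriting (8), we find
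$$\Pr(Y\le d)\ge\tfrac12,\qquad\gamma=e^{\epsilon l}\,\mathbb E\big[(2/v)^Y\mathbf 1_{Y\le d}\big].$$
By passing to subsequences, it is enough to treat two cases.

If $s$ is bounded, then $\Pr(Y\le l^2)\le e^{-\epsilon l}\,\mathrm{poly}(l)\to0$. Hence $d>l^2$ and $\gamma\ge2^{l^2}/4$ for large $l$, which is stronger than the claim.

If $s\to\infty$, then $Y$ concentrates at its mean $sv/(1-v)$, because its relative variance is $1/(sv)$. The depth ratio $1+d/s$ is then at least $e^{2\epsilon}-o(1)$, and
$$\log\gamma\ge\epsilon l+(1-o(1))\frac{sv}{1-v}\log\frac2v .$$
Setting $s=l/2$ gives the bound for default LRE.

In general, $\epsilon l=s\log\frac1{1-v}\le sv/\sqrt{1-v}$. We also have
$$\log(2/v)\ge\log2+(1-v)\ge2\sqrt{(1-v)\log2}.$$
Together these give $\log\gamma\ge(1+2\sqrt{\log2}-o(1))\,\epsilon l$.

*(b)* Suppose there are $q$ chunks of $h=l/q$ layers. Let $f$ be the odd polynomial applied to each chunk, and let $\gamma_0$ be the absolute sum of its coefficients. Then $\gamma=\gamma_0^q$, and $1/2\le f^q\le3/2$ on $[a^h,1]$. Assume for contradiction that $\log\gamma_0=O(h)$ along a subsequence.

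If $h$ is bounded, the polynomials $f$ are uniformly bounded in the unit disc, and $f^2\to1$ on $[a,1]$. Vitali's theorem gives $f(0)^2\to1$. This is impossible because $f$ is odd.

If $h\to\infty$, apply Lemma 2 with $l=1$ and with $a^h$ in place of $a$. For $|x|\le1/h$ we have $\zeta=O(1/h)$, so $\omega=O(1/h)$ and $|f(x)|=O(1)$. Schwarz's lemma gives $|f(a^h)|=O(ha^h)\to0$. This contradicts $|f(a^h)|\ge1/2$. ∎
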